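\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.93cm]{geometry}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{Unlinking Clifford tori in $\R^4$ without holomorphic buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C\^ot\'e's theorem that two disjoint Clifford tori in $\R^4$ are smoothly unlinked. It uses no punctured curves, generic almost-complex structures or disk counts. The main step is an elementary area estimate in the universal cover of a Weinstein neighborhood. Combined with a known theorem about a single torus, the same argument yields C\^ot\'e's unlinking criterion for all monotone tori.
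\end{abstract}
\maketitle

\section{Introduction}

Consider two disjoint Lagrangian tori $L_1,L_2$ in $(\R^4,\omega)$, where $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$. We ask whether one of them can be pulled away from the other, in the following sense.

\begin{definition}
The tori are \emph{smoothly unlinked} if some smooth isotopy of $L_1$ inside $\R^4-L_2$ ends in a position where the two tori lie in disjoint embedded balls.
\end{definition}

Extending the isotopy to an ambient one and pulling back the balls, we see that $L_1$ and $L_2$ then lie in disjoint embedded balls to begin with. So the condition is symmetric and invariant under diffeomorphisms of $\R^4$.

A \emph{Clifford torus} of radius $r$ is the image of $\{|z_1|=|z_2|=r\}\subset\C^2$ under a Hamiltonian diffeomorphism. Our purpose is to give a simple proof of the following theorem.

\begin{theoremletter}[C\^ot\'e {\cite[Thm.~A]{cote}}]\label{thm:A}
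Any two disjoint Clifford tori in $\R^4$, of equal or different radii, are smoothly unlinked.
\end{theoremletter}

Apart from classical complex analysis and differential topology, the proof uses only Gromov compactness, automatic transversality, and the intersection theory of closed holomorphic curves. These are stated in Section~\ref{sub:facts}.

The argument also gives the companion result for monotone tori. For this we need one further input, a theorem of Dimitroglou Rizell, Goodman and Ivrii about a single torus (Theorem~\ref{thm:dgi}). That theorem rests on symplectic field theory (SFT), and it plays no part in the proof of Theorem~\ref{thm:A}.

\begin{theoremletter}[C\^ot\'e {\cite[Thm.~B]{cote}}]\label{thm:B}
Suppose that $L_1,L_2\subset\R^4$ are disjoint monotone Lagrangian tori whose monotonicity factors satisfy $K_1\le K_2$. They are smoothly unlinked exactly when the homomorphism $\pi_1(L_1)\to\pi_1(\R^4-L_2)$ is trivial. This is always the case if $K_1=K_2$.
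\end{theoremletter}

\subsection{Some perspective}
As in \cite{cote}, the task is to fill the smaller torus $L_1$ by an embedded solid torus which misses $L_2$. Holomorphic disks with boundary on $L_1$ are the natural candidates for its meridian disks, but there are two difficulties. The disks may meet $L_2$. They may also meet $L_1$ at interior points, in which case positivity of intersections no longer keeps them apart. In \cite{cote}, both difficulties are resolved by stretching the neck and analyzing holomorphic buildings.

We resolve both with one estimate. However thin a Weinstein neighborhood of a torus may be, its universal cover contains arbitrarily large symplectic balls. We fix a linear complex structure for which these balls are round. A disk of small area can then pass through the middle of a region $\T^2\times B$ only if it winds around the torus there, since otherwise it would lift to the cover and cross a large ball. Near $L_2$, winding is excluded by an area count. Near $L_1$, it can occur only in one direction. No limit of complex structures is taken.

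\subsection{Organization}
Section~\ref{sec:prep} fixes conventions, reviews earlier work and collects standard facts. The solid torus is constructed in Section~\ref{sec:filling}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:applications}.

\section{Context and preparatory material}\label{sec:prep}

\subsection{Conventions}
We write $D\subset\C$ for the closed unit disk and $\T^2=\R^2/\Z^2$, and we fix a primitive $\lambda$ of $\omega$. A \emph{Weinstein chart} for a Lagrangian torus $L$ is a system of coordinates $(q,p)\in\T^2\times\R^2$ near $L$ in which $L=\{p=0\}$ and $\omega=d(p\cdot dq)$.

The torus $L$ is \emph{monotone} with \emph{monotonicity factor} $K>0$ if $\omega=K\mu$ on $\pi_2(\R^4,L)$, where $\mu$ is the Maslov class. Since $L$ is orientable, $\mu$ is even. Hence
\begin{equation}\label{eq:periods}
\int_\gamma\lambda\in 2K\Z\qquad\text{for every loop $\gamma$ in $L$.}
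\end{equation}
A Clifford torus of radius $r$ is monotone with $K=\pi r^2/2$.

\subsection{Some prior work}
Dimitroglou Rizell and Evans \cite{dre} proved that a monotone torus is null-homologous in the complement of any monotone torus with at least the same factor. They filled the smaller torus by disks of minimal area and used SFT compactness to push these disks off the larger one. We follow their strategy, and their area count underlies Lemma~\ref{lem:area}. Lemma~\ref{lem:avoid}(i) is a version of their Theorem~4.1, with an elementary proof.

C\^ot\'e \cite{cote} obtained Theorem~\ref{thm:A} by stretching the neck along both tori. He built an embedded solid torus from the holomorphic planes of \cite{dgi}, and he controlled the fundamental group by an enumerative invariant and the isotopy theorem of \cite{dgi}. The reduction of unlinking to a solid torus and a condition on $\pi_1$ is his, as is the use of both families of disks on the Clifford torus. C\^ot\'e and Dimitroglou Rizell \cite{cdr} later upgraded the smooth isotopy to a Lagrangian one, again by neck stretching.

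Filling by a deforming family of disks is the method of Gromov \cite{gromov} and Eliashberg \cite{eliashberg}; see \cite{ep} for an application to Lagrangian knots. The cut-off form in Lemma~\ref{lem:area} is of the kind used to define Hofer's energy \cite{hofer}. Doubling along a totally real boundary is a familiar device, used for instance in \cite{hls}. What we add is the estimate in the universal cover and its application to both tori.

\subsection{Standard facts about holomorphic curves}\label{sub:facts}
\begin{itemize}
\item[(F1)] \emph{Lelong's inequality} \cite[\S15]{chirka}. Let $f$ be a proper holomorphic map from an open subset of $\C$ to an open ball of radius $\rho$ in $\C^2$. If $f$ passes through the center, then its area is at least $\pi\rho^2$.

\item[(F2)] \emph{Compactness} \cite{gromov,frauenfelder}. Let $\{J_t\}_{t\in[0,1]}$ be a smooth path of compatible almost-complex structures on $\R^4$, standard outside a fixed ball, and let $L$ be monotone with factor $K$. Every sequence of $J_{t_n}$-holomorphic disks of area $2K$ with boundary on $L$ has a subsequence which converges in $C^\infty$ after reparametrization. (The maximum principle confines the disks to a ball. Exactness and \eqref{eq:periods} exclude bubbling.)

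\item[(F3)] \emph{Automatic transversality} \cite{hls}; see also \cite[App.~C]{ms}. An embedded $J$-holomorphic disk of Maslov index $2$ in $\R^4$ with boundary on a Lagrangian is Fredholm regular. The nearby $J$-holomorphic disks, modulo reparametrization, form a $1$-manifold whose nonzero tangent vectors are nowhere vanishing sections of the normal bundle.

\item[(F4)] \emph{Adjunction and positivity of intersections} \cite{mcduff}, \cite[\S2.6]{ms}. In an almost-complex $4$-manifold, a somewhere injective holomorphic sphere in a class $A$ is embedded if and only if $A\cdot A=c_1(A)-2$. Two somewhere injective holomorphic spheres with different images and intersection number zero are disjoint.
\end{itemize}

\subsection{A topological lemma}

\begin{lemma}[cf.\ {\cite[\S3.1]{cote}}]\label{lem:top}
Suppose that $L_1$ bounds a smoothly embedded solid torus $V\subset\R^4-L_2$ and that $\pi_1(L_1)\to\pi_1(\R^4-L_2)$ is trivial. Then $L_1$ and $L_2$ are smoothly unlinked.
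\end{lemma}

\begin{proof}
Choose disjoint balls $B_1,B_2$ with $L_2\subset B_2$. The core $c$ of $V$ is homotopic in $V$ to a loop in $L_1$, so it is null-homotopic in the connected manifold $\R^4-L_2$. Homotopic embedded circles in a $4$-manifold are isotopic, by general position. Hence there is an ambient isotopy $\psi_s$, supported away from $L_2$, with $\psi_1(c)\subset\Int B_1$. First shrink $L_1$ through concentric tori in $V$ until it lies in the neighborhood $\psi_1^{-1}(\Int B_1)$ of $c$. Then apply $\psi_s$.
\end{proof}

\section{Filling the smaller torus}\label{sec:filling}

\subsection{The main result}

\begin{definition}
A \emph{straight disk} for a Lagrangian torus $L$ is an embedded symplectic disk $\Delta\subset\R^4$ of Maslov index $2$ with boundary on $L$, whose intersection with the domain of some Weinstein chart is $\{q_2=p_2=0,\ p_1\le0\}$.
\end{definition}

\begin{theorem}\label{thm:fill}
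Let $L_1,L_2\subset\R^4$ be disjoint monotone Lagrangian tori with factors $K_1\le K_2$, and let $\Delta$ be a straight disk for $L_1$. Then $L_1$ bounds a smoothly embedded solid torus in $\R^4-L_2$ whose meridian is homotopic in $L_1$ to $\partial\Delta$.
\end{theorem}

The disk $\Delta$ is allowed to meet $L_2$. We will make it holomorphic, deform the complex structure to one that is adapted to $L_2$, and follow the disks through the deformation.

\subsection{The almost-complex structures}
Let $a=2K_1$ be the area of $\Delta$. Choose Weinstein charts for $L_1$ and $L_2$, the first one adapted to $\Delta$. Fix $\delta>0$ so small that the closed neighborhoods $N_i=\{|p|\le4\delta\}$ of $L_i$ lie in the charts and are disjoint. Then fix $R$ with
\begin{equation}\label{eq:R}
\pi R^2\delta^2>a.
\end{equation}
In each chart, let $I$ be the complex structure with local holomorphic coordinates
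\[
\zeta_k=Rp_k+\sqrt{-1}\,q_k/R,\qquad k=1,2.
\]
In these coordinates $\omega$ is the standard K\"ahler form of $\C^2$.

Choose a smooth path $\{J_t\}_{t\in[0,1]}$ of compatible almost-complex structures on $\R^4$, standard outside a fixed ball, such that
\[
J_t=I\text{ on }N_1\text{ for all }t,\qquad \Delta\text{ is $J_0$-holomorphic},\qquad J_1=I\text{ on }N_2.
\]
This is possible because $\Delta$ is symplectic, it is $I$-holomorphic in the first chart, and the compatible complex structures on a symplectic vector space form a contractible set.

By a \emph{$J_t$-disk} we mean a $J_t$-holomorphic map $u:(D,\partial D)\to(\R^4,L_1)$ in the class $[\Delta]\in\pi_2(\R^4,L_1)$. It has area $a$, and $q\circ u|_{\partial D}$ has degree $(1,0)$. The functions $p_k\circ u$ are harmonic on $u^{-1}(\Int N_1)$. In polar coordinates $(r,\theta)$ on $D$, the Cauchy--Riemann equations give
\begin{equation}\label{eq:CR}
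\partial_\theta(q_k\circ u)=R^2\,\partial_r(p_k\circ u)\qquad\text{along }\partial D.
\end{equation}

\subsection{Confining the disks}

\begin{lemma}\label{lem:area}
Let $u$ be a $J_t$-disk, and suppose that $J_t=I$ on $N_i$. Let $\gamma\subset\Int D$ be a smooth simple closed curve, dividing $D$ into a disk $D_\gamma$ and an annulus $A_\gamma$. If $u(\gamma)\subset N_i\cap\{|p|<3\delta\}$, then $u(D_\gamma)\subset N_i$ or $u(A_\gamma)\subset N_i$.
\end{lemma}

\begin{proof}
Take a smooth nondecreasing function $\chi$ which is $0$ on $[0,3\delta]$ and $1$ near $4\delta$. Define
\[
\lambda'=\lambda-\bigl(1-\chi(|p|)\bigr)\,p\cdot dq\ \text{ on }N_i,\qquad \lambda'=\lambda\ \text{ elsewhere}.
\]
On $N_i$ we have $d\lambda'=\sum H_{jk}\,dp_j\wedge dq_k$, where the symmetric matrix $H=\chi\operatorname{Id}+\chi'\,pp^{T}/|p|$ is positive semidefinite. For a tangent vector $v$ with components $\dot q,\dot p$, this gives
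\[
d\lambda'(v,Iv)=R^2\,\dot p^{T}H\dot p+R^{-2}\,\dot q^{T}H\dot q\ge0.
\]
Thus $u^*d\lambda'\ge0$ on all of $D$. Since $\lambda'=\lambda$ on $L_1$, its total integral is $a$.

On $N_i\cap\{|p|<3\delta\}$ the form $\lambda'$ is closed, and it agrees with $\lambda$ on $L_i$. By Stokes' theorem and \eqref{eq:periods}, the integral of $u^*d\lambda'$ over $D_\gamma$ lies in $2K_i\Z$. As $2K_i\ge a$, this integral is $0$ or $a$. So $u^*d\lambda'$ vanishes identically on one of the pieces $D_\gamma,A_\gamma$. Outside $N_i$ we have $d\lambda'=\omega$, so on that piece $u$ is locally constant wherever it lies outside $N_i$. The piece is connected and contains $\gamma$, so it is mapped into $N_i$.
\end{proof}

Inside $N_1$, consider the open box $U=\{|p_1|<\delta,\ |p_2|<\delta\}$. Let $Z$ be the union of three of its four closed faces:
\[
Z=\overline U\cap\bigl(\{p_1=\delta\}\cup\{p_2=\delta\}\cup\{p_2=-\delta\}\bigr).
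\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:avoid}
\textup{(i)} Every $J_1$-disk is disjoint from $L_2$. \textup{(ii)} For all $t$, every $J_t$-disk is disjoint from $Z$.
\end{lemma}

\begin{proof}
Suppose that $u(x)$ lies in $L_2$ in case (i), or in $Z$ in case (ii). We work in $N_i$, where $i=2$ in case (i) and $i=1$ in case (ii). Put $p^0=p(u(x))$, and let $B\subset\R^2$ be the open disk of radius $\delta$ about $p^0$. Then $B\subset\{|p|<3\delta\}$. In case (ii), one of the linear functions $\ell(p)=p_1,\ p_2,\ -p_2$ has $\ell(p^0)=\delta$. It satisfies
\[
\ell>0\text{ on }B,\qquad \ell(1,0)\ge0.
\]
In both cases $\T^2\times B\subset N_i$ misses $L_1$. So the component $\Omega$ of $u^{-1}(\T^2\times B)$ containing $x$ is an open subset of $\Int D$.

\emph{Step 1: the map $q\circ u:\Omega\to\T^2$ lifts to $\R^2$.} The first homology of a planar domain is generated by smooth simple closed curves. It is therefore enough to show that $u(D_\gamma)\subset N_i$ for each such curve $\gamma\subset\Omega$. By Lemma~\ref{lem:area}, we need only rule out $u(A_\gamma)\subset N_i$.

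In case (i) this is immediate, since $u(\partial D)\subset L_1$. In case (ii), suppose that $u(A_\gamma)\subset N_1$. Then $h=\ell(p\circ u)$ is harmonic on $A_\gamma$, positive on $\gamma$, and zero on $\partial D$. The maximum principle and Hopf's lemma give $\partial_rh<0$ along $\partial D$. By \eqref{eq:CR}, the map $\ell(q\circ u):\partial D\to\R/\Z$ has negative degree. But its degree is $\ell(1,0)\ge0$, a contradiction.

\emph{Step 2: the lift has too much area.} By Step 1, the coordinates $\zeta=(\zeta_1,\zeta_2)$ define a single-valued holomorphic map
\[
f=\zeta\circ u-\zeta(u(x)):\Omega\to\C^2,\qquad f(x)=0.
\]
We have $|f|\ge R\,|p\circ u-p^0|$, and the right side tends to $R\delta$ at the frontier of $\Omega$. Hence $f$ restricts to a proper map from $\{|f|<R\delta\}$ to the open ball of radius $R\delta$. Now (F1) gives
\[
a\ge\int_\Omega u^*\omega\ge\pi R^2\delta^2,
\]
which contradicts \eqref{eq:R}.
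\end{proof}

\begin{lemma}\label{lem:boundary}
Let $u$ be a $J_t$-disk. Then $u(\Int D)$ is disjoint from $U\cap\{p_1\ge0\}$, and in particular from $L_1$. Moreover, $u|_{\partial D}$ is an embedding.
\end{lemma}

\begin{proof}
Suppose that the first claim fails. Since $p_1\circ u=0$ on $\partial D$, the maximum $m\ge0$ of $p_1\circ u$ over the compact set $u^{-1}(\overline U)$ is then attained in $\Int D$. Any point where it is attained is mapped into the open set $U$, because $u$ misses $Z$. By the strong maximum principle, the set of such points in $\Int D$ is open. It is also closed in $\Int D$, so $u(D)\subset N_1$. This gives $a=\int_{\partial D}u^*(p\cdot dq)=0$, which is false.

Thus $p_1\circ u$ is harmonic and negative just inside $\partial D$. By Hopf's lemma and \eqref{eq:CR}, we have $\partial_\theta(q_1\circ u)>0$ along $\partial D$. Since $q_1\circ u:\partial D\to\R/\Z$ has degree one, it is a diffeomorphism.
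\end{proof}

\subsection{Doubling the disks}
By Lemmas~\ref{lem:avoid}(ii) and~\ref{lem:boundary}, every $J_t$-disk lies in
\[
W=\R^4-\bigl(Z\cup(U\cap\{p_1>0\})\bigr).
\]
This is a noncompact manifold with boundary $\partial W=U\cap\{p_1=0\}$, and a $J_t$-disk meets $\partial W$ only along $\partial D$.

The involution $\sigma(q,p)=(q,-p)$ of $U$ is antiholomorphic for $I$, fixes $L_1$ pointwise, and exchanges the two halves $\{p_1\le0\}$ and $\{p_1\ge0\}$. Take two copies of $W$, carrying $J_t$ and $-J_t$, and glue their boundaries by $\sigma$. We obtain an almost-complex $4$-manifold $(X,\widehat J_t)$. Indeed, a neighborhood of the seam is identified with $(U,I)$, by the identity on the first copy and by $\sigma$ on the second. The oriented manifold $X$ and its first Chern class do not depend on $t$.

For a $J_t$-disk $u$, define $\widehat u:\C\cup\{\infty\}\to X$ to be $u(z)$ in the first copy for $|z|\le1$, and $u(1/\bar z)$ in the second copy for $|z|\ge1$. By Schwarz reflection, $\widehat u$ is a $\widehat J_t$-holomorphic sphere. By Lemma~\ref{lem:boundary}, it meets $L_1$ only along $\partial D$, where it is injective and has nonzero derivative. So $\widehat u$ is somewhere injective.

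The bundle $\widehat u^*TX$ is the double of the bundle pair $(u^*T\R^4,\,u|_{\partial D}^*TL_1)$, so its Chern number is the Maslov index $\mu(u)=2$. Let $A\in H_2(X;\Z)$ be the class of the double of $\Delta$. This double is embedded, so (F4) gives
\begin{equation}\label{eq:A}
c_1(A)=2,\qquad A\cdot A=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Let $\M$ be the space of pairs $(t,[u])$, where $u$ is a $J_t$-disk with $[\widehat u]=A$, taken modulo reparametrization. Write $\M_t$ for its fiber over $t$. By \eqref{eq:A} and (F4), all these disks are embedded, and distinct elements of the same $\M_t$ are disjoint.

The condition $[\widehat u]=A$ is open and closed among $J_t$-disks. Hence $\M$ is compact by (F2), and $\M\to[0,1]$ is a submersion with $1$-dimensional fibers by (F3). Its image is open and closed, and it contains $0$ because of $\Delta$. Therefore $\M_1$ is a nonempty closed $1$-manifold.

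Choose a circle $C\subset\M_1$. The domains of its disks form a smooth disk bundle $V\to C$, with an evaluation map $V\to\R^4$. This map is injective, since the disks are embedded and disjoint. It is an immersion by (F3). It is thus an embedding, and its image misses $L_2$ by Lemma~\ref{lem:avoid}(i). The closed surface $\partial V$ is embedded in $L_1$, so it equals $L_1$. A disk bundle over a circle with orientable boundary is a solid torus. Its fibers represent $[\Delta]$, which gives the claim about the meridian.
\end{proof}

\section{Application to linking}\label{sec:applications}

\subsection{Clifford tori}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Label the tori so that $K_1\le K_2$. After applying one Hamiltonian diffeomorphism to both, we may assume that $L_1=\{|z_1|=|z_2|=r\}$. The functions
\[
q_k=\frac{\arg z_k}{2\pi},\qquad p_k=\pi\bigl(|z_k|^2-r^2\bigr)
\]
form a Weinstein chart, and $\Delta_1=\{|z_1|\le r,\ z_2=r\}$ is a straight disk in this chart. Exchanging the indices shows that $\Delta_2=\{z_1=r,\ |z_2|\le r\}$ is also straight.

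Apply Theorem~\ref{thm:fill} to each of these disks. We find that $L_1$ bounds a solid torus in $\R^4-L_2$, and that $\partial\Delta_1$ and $\partial\Delta_2$ are both null-homotopic in $\R^4-L_2$. These two loops generate $\pi_1(L_1)$, so Lemma~\ref{lem:top} applies.
\end{proof}

\subsection{Monotone tori}
A general monotone torus has no visible straight disk. We extract one from the following result.

\begin{theorem}[Dimitroglou Rizell--Goodman--Ivrii {\cite[Prop.~5.11 and \S5.3]{dgi}}]\label{thm:dgi}
Every Lagrangian torus in $\R^4$ is the boundary of a smoothly embedded solid torus foliated by symplectic disks.
\end{theorem}

\begin{lemma}\label{lem:straight}
Every Lagrangian torus $L\subset\R^4$ has a straight disk.
\end{lemma}

\begin{proof}
Let $\Delta$ be a leaf given by Theorem~\ref{thm:dgi}. The neighboring leaves define a nowhere vanishing normal field on $\Delta$ which is tangent to $L$ along $\partial\Delta$. Hence $\mu(\Delta)=2$.

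The circle $\partial\Delta$ is essential in $L$, so there is a Weinstein chart in which it is $\{q_2=0,\ p=0\}$, oriented by $q_1$. Since $\Delta$ is symplectic, a collar of its boundary is a graph $(q_2,p_2)=F(q_1,p_1)$ over a strip $-\epsilon_0\le p_1\le0$, with $F(q_1,0)=0$. The rest of $\Delta$ stays a positive distance from $L$.

Take a smooth function $\kappa$ which is $0$ near $0$ and $1$ on $(-\infty,-1]$, and replace $F$ by $\kappa(p_1/\epsilon)F$. For $-\epsilon\le p_1\le0$, the new function has $q_1$-derivative $O(\epsilon)$ and $p_1$-derivative $O(1)$. So $\omega$ restricts to $(1+O(\epsilon))\,dp_1\wedge dq_1$ on this part of the graph. For small $\epsilon$, the modified disk is embedded and symplectic, and it is straight once the chart is shrunk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If the tori are smoothly unlinked, then $L_1$ lies in a ball which misses $L_2$, so $\pi_1(L_1)\to\pi_1(\R^4-L_2)$ is trivial. The converse follows from Lemma~\ref{lem:straight}, Theorem~\ref{thm:fill} and Lemma~\ref{lem:top}.

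If $K_1=K_2$, we may exchange the tori to obtain a solid torus $V\subset\R^4-L_1$ bounded by $L_2$. Let $\gamma$ be a loop in $L_1$. By general position, it bounds a singular disk $E\subset\R^4$ which misses the core of $V$. By isotopy extension, some diffeomorphism $\psi$ supported away from $L_1$ shrinks $V$ so close to its core that $\psi(V)$ misses $E$. Then $\psi^{-1}(E)$ contracts $\gamma$ in $\R^4-V\subset\R^4-L_2$.
\end{proof}

\section{Closing remarks}

The monotonicity of $L_2$ entered Theorem~\ref{thm:fill} only through \eqref{eq:periods}. Consequently, a Clifford torus of radius $r$ is smoothly unlinked from every disjoint Lagrangian torus whose disk areas lie in $b\Z$ for some $b\ge\pi r^2$.

Some such discreteness is needed in the proof of Lemma~\ref{lem:area}. For this reason our argument does not recover the results of \cite{cote} for general non-monotone tori, such as Theorem~C there. Nor does it produce the Lagrangian isotopies of \cite{cdr}.

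\end{document}
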